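# Melting of color-flavor locking from Dyson-Schwinger equations with self-consistent gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how color-flavor locked (CFL) quark matter melts at high density. Starting from the coupled Dyson-Schwinger equations for quarks and gluons, we compare the pressures of all homogeneous spin-zero antitriplet condensates, keeping the momentum dependence of the Meissner screening. The 2SC band between the CFL and the normal phase never closes, not even for three massless flavors. To leading order in the coupling, its relative width $W$ obeys $W_0\le W\le\frac87W_0$, with $W_0=0.00319\,g^2+7\zeta(3)m_s^4/(32\pi^2\mu^2T_c^2)$. Both of its boundaries are first order. The critical point on the CFL–2SC line disappears, as do the dSC phase and the doubly critical point of neutral matter.

## I. Introduction

Cold quark matter at very large chemical potential $\mu$ is a color superconductor in the CFL phase [1]. Which phases it passes through when heated is less well understood, even at weak coupling.

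Müller, Buballa and Wambach studied this question with Dyson-Schwinger equations (DSEs) for $2+1$ flavors [2]. With gluons in hard-thermal-loop–hard-dense-loop (HDL) approximation, they found a thin band of two-flavor pairing (2SC) above the CFL phase. Its upper boundary was second order. Its lower boundary appeared to turn from first to second order at a critical point, as in the Nambu–Jona-Lasinio (NJL) model [3]. A later calculation with self-consistent gluons also found the band [4]. Neither study could evaluate the pressure, and stability was inferred from the convergence of an iteration.

In mean-field theory the band is caused by the strange-quark mass $m_s$ and closes as $\mu\to\infty$. With electric neutrality, an additional phase with only $ud$ and $ds$ pairs (dSC) is expected at high density [5]. It meets its counterpart with $ud$ and $us$ pairs (uSC) at a doubly critical point [6], which was recently found in the NJL model [7].

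Gauge-field fluctuations make superconducting transitions first order [8,9]. In a local Ginzburg-Landau theory [10], Digal, Hatsuda and Ohtani found the sequence normal → 2SC → CFL for massless quarks in part of the parameter space [11]. They suggested that it may occur in dense QCD and attributed this idea to a talk by Matsuura, Iida, Tachibana and Hatsuda. However, Giannakis, Hou, Ren and Rischke showed that the local approximation fails at these transitions [12,13]. Their nonlocal calculation, which is the one quoted in the review [1], assumes CFL pairing and gives a direct transition to the normal phase. The fate of the doubly critical point under gauge fluctuations was posed as an open question in Ref. [14].

Our goal is to settle these questions at weak coupling. We extend the nonlocal potential of Refs. [12,13] to arbitrary pairing and find its global minimum. The potential is derived by the usual weak-coupling power counting, and its minimization is exact.

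Sections II and III introduce the pressure and the condensates, and sect. IV the truncation and its accuracy. The phase structure is derived in sect. V and extended to other gluon propagators in sect. VI. We conclude in sect. VII. Longer proofs are given in the appendices.

## II. Dyson-Schwinger equations and the pressure

The Nambu-Gorkov quark propagator $S$ and the Landau-gauge gluon propagator $D$ satisfy
$$S^{-1}=S_0^{-1}+\Sigma[S,D],\qquad D^{-1}=D_0^{-1}+\Pi[S].\tag{1}$$
With bare vertices, these are the stationarity conditions of the two-loop effective potential [15]
$$\Omega=-\tfrac12\mathrm{Tr}\ln S^{-1}+\tfrac12\mathrm{Tr}(1-S_0^{-1}S)+\tfrac12\mathrm{Tr}\ln D^{-1}+\tfrac12\mathrm{Tr}(D_0^{-1}D-1)+\tfrac12\mathrm{Tr}\,D\Pi[S].\tag{2}$$

We eliminate $D$ with its DSE and write $\Pi=\Pi_n+\delta\Pi$, where $n$ denotes the normal phase. Relative to that phase [12],
$$\Omega=\Omega_{\rm HDL}[S]+\tfrac12\mathrm{Tr}\left[\ln(1+D_n\delta\Pi)-D_n\delta\Pi\right].\tag{3}$$
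The first term is the potential with the gluon propagator frozen to $D_n$, as in Ref. [2]. The second describes the feedback of pairing on the gluons. The pressure difference to the normal phase is $-\Omega$.

## III. Parametrization of the condensates

We consider homogeneous spin-zero condensates
$$\Phi^{ab}_{jk}=\epsilon_{abc}\,\epsilon_{ijk}\,\Delta_{ci},\tag{4}$$
with an arbitrary complex color-flavor matrix $\Delta$. Let $x_1,x_2,x_3\ge0$ be the eigenvalues of $X=\Delta\Delta^\dagger$. For diagonal $\Delta$ they are the squared $ds$, $us$ and $ud$ gaps. Rank one corresponds to 2SC, rank two to uSC or dSC, and rank three to CFL-like pairing. We define
$$s=x_1+x_2+x_3,\qquad w=x_1x_2+x_1x_3+x_2x_3,\qquad \sigma=s-\frac ws .\tag{5}$$
Then $\mathrm{Tr}\,\Phi\Phi^\dagger=4s$ and $\mathrm{Tr}(\Phi\Phi^\dagger)^2=4s\sigma$. Among paired states, $w$ vanishes only for 2SC.

The gluons couple to the condensate through $M_{ab}=\mathrm{Tr}\,X\{\tau_a,\tau_b\}$, where $\tau_a$ are the antitriplet generators. For diagonal $X$, the six off-diagonal gluons have the eigenvalues $\nu_a=(x_i+x_j)/2$, each twice. The remaining block is
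$$M_{33}=\frac{x_1+x_2}2,\qquad M_{38}=\frac{x_1-x_2}{2\sqrt3},\qquad M_{88}=\frac{x_1+x_2+4x_3}6,\tag{6}$$
with eigenvalues $\nu_\pm=(s\pm\sqrt{s^2-3w})/3$. It follows that
$$\sum_{\rm off}\nu_a=2s,\quad \frac{\sum_{\rm off}\nu_a^2}{\sum_{\rm off}\nu_a}=\frac\sigma2,\qquad \nu_++\nu_-=\frac{2s}3,\quad\frac{\nu_+^2+\nu_-^2}{\nu_++\nu_-}=\frac{2\sigma}3-\frac w{3s}.\tag{7}$$

## IV. Truncation scheme

### A. Quark contribution

At weak coupling the gap is constant for Matsubara frequencies $|\omega_n|\sim T$, and $\Omega_{\rm HDL}$ takes the BCS form [13,16,17]. For massless quarks,
$$\Omega_{\rm HDL}=\frac N4\,\mathrm{Tr}\left[t\,\Phi\Phi^\dagger+2\pi T\sum_n\left(|\omega_n|+\frac{\Phi\Phi^\dagger}{2|\omega_n|}-\sqrt{\omega_n^2+\Phi\Phi^\dagger}\right)\right].\tag{8}$$
Here $N=2\mu^2/\pi^2$ and $t=\ln(T/T_0)$, where $T_0$ is the temperature of the pairing instability. Every term of the sum is nonnegative. For $|t|\ll1$, gaps of order $T$ therefore cost an energy of order $NT^2$, and we may expand:
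$$\Omega_{\rm HDL}=N\Big[ts+\sum_i\varepsilon_ix_i+\beta s\sigma\Big],\qquad\beta=\frac{7\zeta(3)}{16\pi^2T^2}.\tag{9}$$

The $\varepsilon_i$ describe flavor breaking. We label the channels so that $\varepsilon_3=0\le\varepsilon_{1,2}$. This is the only term that depends on the flavor orientation of $\Delta$. It is smallest for diagonal $\Delta$, with the largest $x_i$ in the channel with the smallest $\varepsilon_i$.

As in Ref. [2], we mostly take massless up and down quarks and a common chemical potential. The strange Fermi momentum is then lowered by $\delta=m_s^2/2\mu$. This replaces $2|\omega_n|$ by $2|\omega_n|+i\delta$ in the propagator of a strange pair, which gives
$$\varepsilon_1=\varepsilon_2=\varepsilon=\mathrm{Re}\,\psi\Big(\frac12+\frac{i\delta}{4\pi T}\Big)-\psi\Big(\frac12\Big)\simeq\beta\delta^2 .\tag{10}$$
Except in sect. V D, we assume $\delta\ll T$. This is the only regime in which the band could close, since otherwise its width is of order $T$ already in the HDL approximation.

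### B. Static gluon polarization

A quark at the Fermi surface moves along a straight line with velocity $\vec v$, and its partner moves along the same line. In a static magnetic field with momentum $k\ll\mu$, their Wilson lines combine into one antitriplet line. The field-dependent part of the term quadratic in $\Delta$ is thus contained in
$$-N\pi T\sum_n\Big\langle\mathrm{Tr}\,\Delta^\dagger\frac2{2|\omega_n|+\vec v\cdot\vec{\mathcal D}}\,\Delta\Big\rangle_{\vec v},\tag{11}$$
where $\vec{\mathcal D}$ is the covariant derivative. Expanding to second order in the field gives $\delta\Pi_{ab}=M_{ab}K(k)$, with
$$K(k)=\frac{g^2\mu^2T}{\pi}\sum_n\frac1{|\omega_n|}\int_0^1\frac{(1-z^2)\,dz}{4\omega_n^2+k^2z^2}\;\xrightarrow{\,k\gg T\,}\;\frac{g^2\mu^2}{16\,Tk}.\tag{12}$$
For $X\propto\mathbb 1$ this is the kernel of Refs. [12,13].

With $U=KD_n$ and two transverse polarizations, eq. (3) becomes
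$$\frac\Omega N=ts+\sum_i\varepsilon_ix_i+\beta s\sigma+\sum_{a=1}^8\nu_aJ(\nu_a),\qquad J(\nu)=\frac TN\int\!\frac{d^3k}{(2\pi)^3}\frac{\ln(1+\nu U)-\nu U}{\nu}.\tag{13}$$
Since $\ln(1+\nu U)/\nu=\int_0^1dr\,U/(1+r\nu U)$, the function $J$ is strictly decreasing and strictly convex for every positive $D_n$.

Different left- and right-handed condensates need not be considered. They enter the quark term additively and the gluon term through $(M_L+M_R)/2$. By concavity of $\mathrm{Tr}\ln$, the potential is then at least the average of its values for the two parity-symmetric states.

### C. Weak-coupling limit and accuracy

Static magnetic gluons are unscreened in the normal phase, so $U=A/k^3$ for $k\gg T$, with $A=g^2\mu^2/16T$. Substituting $q=k^3/\nu A$ gives
$$J'(\nu)=\frac{TA}{6\pi^2N\nu}\int_0^\infty\!dq\left[\frac1{1+q}-\ln\Big(1+\frac1q\Big)\right]=-\frac{3\eta}{8\nu},\qquad\eta\equiv\frac{g^2}{72}.\tag{14}$$
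Hence $J=-\frac38\eta\ln(\nu/\nu_0)$, with a constant $\nu_0$.

The transitions will occur at $x_i\sim g^2T^2$, where the terms that distinguish the phases are of order $g^4\mu^2T^2$. The integral (14) is then dominated by momenta near $k_P=(g^4\mu^2T)^{1/3}$. Since $\ln(\mu/T)\sim1/g$ [18], we have $T\ll k_P\ll g\mu$ by exponentially large factors. The omitted terms have the following sizes.

- Flavor-symmetric terms linear in $X$ are proportional to $s$. They shift all transition temperatures equally. This includes the term with $\ln\nu_0$ and the unknown corrections to $T_0$.
- The large logarithm in $J$ multiplies a term linear in $\delta\Pi$. It can be absorbed in $\Omega_{\rm HDL}$ by giving the static gluons a fixed screening $g^2T^2K$. The remainder of $J$ is $O(g^2)$ and may be evaluated with the leading-order gap function.
- Self-energy and vertex corrections change the retained coefficients by a relative amount $g^2\ln(\mu/T)=O(g)$.
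- Nonstatic gluons are Landau damped, with $D_n\delta\Pi\sim x_i/T^2$. Their feedback is of relative order $g^2$ [12,13]. The same holds for terms of sixth order in $\Delta$, including those from the induced sextet gap.
- The feedback on Debye-screened electric gluons, the Yang-Mills vertices ($g^2T/k_P$), long-wavelength diquark fluctuations ($\sim T^4$) and instantons are suppressed by powers of $T/\mu$.

The results below therefore have relative corrections of $O(g)$ and $O(\varepsilon)$. As in Refs. [2,12], photons are not included.

## V. Results

### A. Transition to the normal phase

We apply Jensen's inequality to $J$, with weights $\nu_a$, separately for the two groups of gluons in eq. (7):
$$\sum_a\nu_aJ(\nu_a)\ge2s\,J\Big(\frac\sigma2\Big)+\frac{2s}3\,J\Big(\frac{2\sigma}3-\frac w{3s}\Big).\tag{15}$$
Let $F(\sigma)=\beta\sigma+2J(\sigma/2)+\frac23J(2\sigma/3)$. The 2SC state with $x_3=\sigma$ has exactly $\Omega=N\sigma[t+F(\sigma)]$. Bounding the last term of eq. (15) by its tangent at $2\sigma/3$, we obtain for every condensate
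$$\frac\Omega N\ge s\,[t+F(\sigma)]+\sum_i\varepsilon_ix_i+\frac29\,w\,\big|J'(2\sigma/3)\big|.\tag{16}$$

Suppose that a state with $w>0$ has $\Omega\le0$. Then $t+F(\sigma)<0$, so a 2SC state has strictly higher pressure than the normal phase. Consequently, **no CFL, uSC or dSC state can coexist with the normal phase**. This holds for any splittings $\varepsilon_i$ and any positive gluon propagator.

To locate the transitions we use eq. (14). We measure $x_i$ in units of $\eta/\beta$ and write $\Omega=(N\eta^2/\beta)f$ and $e_i=\varepsilon_i/\eta$. Then
$$f=-(\theta+C)s+\sum_ie_ix_i+s\sigma-\tfrac38\,\mathrm{Tr}\,M\ln M,\qquad C=1+\tfrac14\ln12 .\tag{17}$$
Here $\theta=(T_c-T)/\eta T_c$. The constant $C$ is chosen such that $T_c$ is the 2SC transition temperature.

Along a ray $x_i=sn_i$, with $p=w/s^2\in[0,\frac13]$ and $\sigma=s(1-p)$, this reads
$$f=\frac{\sigma}{1-p}\big[\sigma-\ln\sigma-1-\theta+d(n)+e\cdot n\big],\qquad d(n)=\ln(1-p)-\tfrac38\big[h(n)-h_{\rm 2SC}\big],\tag{18}$$
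where $h=\mathrm{Tr}\,M\ln M$ at $s=1$. We have $h_{\rm 2SC}=2\ln\frac12+\frac23\ln\frac23$ and $h_{\rm CFL}=\frac83\ln\frac13$. Hence $d=0$ for 2SC, while symmetric CFL pairing has
$$d=d_C=\tfrac14\ln\tfrac43 .\tag{19}$$

The highest pressure on the ray is
$$P(n)=\frac{G(\theta-d(n)-e\cdot n)}{1-p},\qquad G(\theta)=\max_{\sigma\ge0}\,\sigma(\theta+1+\ln\sigma-\sigma).\tag{20}$$
The function $G$ is convex and vanishes for $\theta\le0$. For $\theta>0$ it is given by
$$G=\sigma(\sigma-1),\qquad\theta=2\sigma-\ln\sigma-2,\qquad\sigma>1.\tag{21}$$

The 2SC phase thus appears at $\theta=0$ in a first-order transition with $\sigma=1$. In physical units, the gap and the latent heat are
$$\Delta_{ud}^2=\frac{2\pi^2g^2T_c^2}{63\zeta(3)},\qquad L=\frac{4g^2\mu^2T_c^2}{63\zeta(3)}.\tag{22}$$
If CFL pairing is imposed at $m_s=0$, eq. (20) gives a transition with $\Delta^2=\pi^2g^2T_c^2/63\zeta(3)$, in agreement with Ref. [13]. That transition lies below $T_c$ by $(g^2/288)\ln\frac43\;T_c$ and is therefore not realized in equilibrium.

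### B. Three massless flavors

In appendix A we prove that
$$d(n)\ge3p\,d_C+\tfrac5{16}\,p\,(\tfrac13-p).\tag{23}$$
For $e_i=0$, convexity of $G$ then gives
$$P(n)\le\frac{(1-3p)\,P_{\rm 2SC}+2p\,P_{\rm CFL}}{1-p},\qquad P_{\rm 2SC}=G(\theta),\quad P_{\rm CFL}=\tfrac32G(\theta-d_C).\tag{24}$$
The two weights add up to one. The inequality is strict if $0<p<\frac13$ and $P(n)>0$. The ground state is therefore normal, 2SC or symmetric CFL.

Since $G'/G=1/(\sigma-1)$ decreases, $P_{\rm CFL}/P_{\rm 2SC}$ increases from 0 to $\frac32$ and equals one exactly once. At this point the values $\sigma_0$ in the 2SC phase and $\sigma_C$ in the CFL phase satisfy
$$2\sigma_0(\sigma_0-1)=3\sigma_C(\sigma_C-1),\qquad2(\sigma_0-\sigma_C)-\ln\frac{\sigma_0}{\sigma_C}=\frac14\ln\frac43 .\tag{25}$$
The solution is $\sigma_0\approx1.2102$ and $\sigma_C\approx1.1478$, which corresponds to $\theta=\theta_0\approx0.230$.

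Let $W$ be the width of the 2SC band in units of $T_c$. For three massless flavors we have found
$$W=\frac{\theta_0}{72}\,g^2\approx0.00319\,g^2\approx0.040\,\alpha_s .\tag{26}$$
The lower transition is first order, with latent heat $(\frac32\sigma_C-\sigma_0)L\approx0.51L$. Inside the band, the 2SC phase selects its pair of flavors spontaneously.

### C. Massive strange quarks

For $e_1=e_2=e\ge0$, the following statements are proved in appendix B.

1. The ground state is 2SC for $0<\theta<\theta_0+2e$.
2. It is not 2SC for $\theta\ge\frac87(\theta_0+2e)$.
3. It never has rank two, so the phase below the band is CFL-like.
4. The transition between the two phases is first order.

In physical units,
$$\boxed{\,W_0\le W\le\frac87\,W_0,\qquad W_0=\frac{\theta_0}{72}\,g^2+\frac{7\zeta(3)}{32\pi^2}\,\frac{m_s^4}{\mu^2T_c^2}\,}\tag{27}$$
The lower bound is attained at $m_s=0$, and $W/W_0\to1$ for $e\gg1$.

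The second term of $W_0$ is the width $2\varepsilon$ obtained with HDL gluons. It falls like a power of $\mu$, whereas the first term falls only logarithmically. The gluonic term dominates for $m_s^2<0.35\,g\mu T_c$.

### D. Absence of a critical point

Next we allow arbitrary fixed values of $\delta/T_c$ and $0<T/T_c<1$. A continuous transition out of the 2SC phase would give a Meissner mass to its three unscreened gluons. Such transitions were expected to become first order [5,14]. The sign of the screening must be checked, however, because a Fermi-surface mismatch can make Meissner masses squared negative [1].

For small $y=x_1+x_2$, appendix C shows that these gluons acquire
$$\delta\Pi=\frac y2\,\kappa\,\frac{g^2\mu^2}{16\,Tk},\qquad\kappa\ge\frac1{2\cosh^2(\delta/4T)}>0,\tag{28}$$
for $k\gg T,\Delta_{ud},\delta$. These momenta dominate eq. (14), so that in physical units
$$\frac{\Omega-\Omega_{\rm 2SC}}N=a\,y+b\,y^2-c\,y\ln\frac y{T^2}+\dots,\qquad c=\tfrac9{16}\,\kappa\eta>0 .\tag{29}$$
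The coefficients $a$ and $b$ collect all analytic terms, including the response of $\Delta_{ud}$.

At a stationary point with $y>0$, the right-hand side equals $cy-by^2$. This is positive unless $by\ge c$. For $b>0$ the strange condensate therefore jumps by at least $y\simeq c/b\sim g^2T^2$. For $b\le0$ no small-$y$ solution is favored at all. The logarithm is cut off only at exponentially small $y$, where the energy per unit $y$ exceeds its value at $y\sim g^2T^2$ by a positive amount of order $g$.

The CFL–2SC line thus has no second-order section and no critical point.

### E. Neutral matter

Neutrality changes the splittings $\varepsilon_i$. They contain terms of order $(m_s^2/\mu^2)\ln(\mu/T)$, which favor dSC pairing, and terms of order $m_s^4/\mu^2T^2$, which favor uSC pairing [5,6]. The dSC ordering requires [7]
$$m_s^2<\frac{32\pi^2}{21\zeta(3)}\,T_0^2\ln\frac\mu{T_0},\tag{30}$$
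and equality defines the doubly critical point. In this whole range, $\varepsilon_i=O\big((T/\mu)^2\ln^2(\mu/T)\big)$.

A rank-two state has $0<p\le\frac14$, so eq. (23) gives $d\ge3p\,(d_C+\frac5{576})$. Let $\bar e=(e_1+e_2)/3$ and suppose that $\bar e<\frac5{576}$. Then $d+e\cdot n>3p\,(d_C+\bar e)$. Equation (24) holds strictly, with the trial pressure $P_{\rm CFL}=\frac32G(\theta-d_C-\bar e)$. Rank-two states are therefore excluded whenever
$$\varepsilon_1+\varepsilon_2<\frac5{192}\,\frac{g^2}{72}.\tag{31}$$

The range (30) satisfies this condition by an exponentially large margin. Weak-coupling QCD thus has neither the dSC phase nor the doubly critical point. A uSC phase at much larger $m_s$ is not excluded.

## VI. Alternative gluon propagators

The gluon propagators of Refs. [2,4] are fitted to lattice data and are finite in the infrared. We therefore consider eq. (13) with an arbitrary positive $U$ for which $\int d^3k\,\min(U,U^2)$ converges. The phase that borders the normal phase is determined by the single number
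$$\lambda=-\frac{J'(0)}\beta=\frac T{2N\beta}\int\!\frac{d^3k}{(2\pi)^3}\,U^2 .\tag{32}$$

The function $F$ is strictly convex and grows like $\beta\sigma$, with $F(0)=0$ and $F'(0)=\beta(1-\frac{13}9\lambda)$. By eq. (16), the transition occurs at $t=-\min F$. It is first order precisely if $\lambda>\frac9{13}$.

We now compare a general state with the 2SC state of the same $s$. Equation (16), the convexity of $F$ and $J$, and $s-\sigma=w/s$ give
$$\frac{\Omega-\Omega_{\rm 2SC}(s)}N\ge\sum_i\varepsilon_ix_i+wR(s),\qquad R(s)=\tfrac29\big|J'(2s/3)\big|-F'(s).\tag{33}$$

As a first-order transition is approached from below, eq. (16) forces $w\to0$ and drives $s$ to the minimum of $F$. There $R>0$, so the ground state is exactly 2SC in an open temperature interval.

At a second-order transition we have $s\to0$ and $R(0)=\beta(\frac53\lambda-1)$. For $\lambda>\frac35$ the ground state is again 2SC. For $\lambda<\frac35$ and $\varepsilon_i=0$, the quartic term $\beta[(1-\frac{13}9\lambda)s^2+(\frac53\lambda-1)w]$ selects CFL pairing. If $\varepsilon_{1,2}>0$, the first term of eq. (33) dominates, because $w\le s(x_1+x_2)$. Altogether, the phase next to the normal phase is as follows.

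| | $m_s=0$ | $m_s>0$ | Transition |
|---|---|---|---|
| $\lambda<3/5$ | CFL | 2SC | second order |
| $3/5<\lambda\le9/13$ | 2SC | 2SC | second order |
| $\lambda>9/13$ | 2SC | 2SC | first order |

The HDL truncation corresponds to $\lambda=0$, and unscreened gluons to $\lambda=\infty$. A magnetic mass $m_M\gg T$ gives $\lambda=\pi^3g^4\mu^2T/(3584\,\zeta(3)\,m_M^3)$. It must therefore be of order $k_P$ to remove the effect.

## VII. Conclusions and outlook

We have shown by comparing pressures that the 2SC band found in Ref. [2] persists to arbitrarily high density. There it is sustained by the gluons rather than by the strange-quark mass, and its width is given by eq. (27). The band pre-empts the direct CFL transition of Refs. [12,13], which confirms the suggestion of Ref. [11] in a controlled calculation. Both boundaries are first order, and the dSC phase is absent. The mechanism resembles the fluctuation feedback that stabilizes the A phase of $^3$He [19].

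The ordering of the phases does not require fine-tuned coefficients. For a quartic term $\beta_1s^2+\beta_2\sum_ix_i^2$, the shift (19) becomes
$$d_C=\tfrac14\ln\tfrac43+\ln\frac{3\beta_1+\beta_2}{2(\beta_1+\beta_2)}.\tag{34}$$
It remains positive up to $\beta_2/\beta_1\approx1.32$, compared with the weak-coupling value of one.

Our results are nevertheless asymptotic. For instance, the sixth-order term of eq. (8) favors CFL pairing and lowers $\eta d_C$ by about $8.8\times10^{-5}g^4$. This cancels the leading term at $g^2\approx11$. We therefore make no quantitative claim for $\mu\lesssim1$ GeV, and the numerical phase boundaries of Refs. [2,4] in that region are not revised here. Evaluating $\lambda$ and $\beta_2/\beta_1$ with lattice-based propagators would indicate at which density the sequence found here sets in.

## Appendix A: Proof of eq. (23)

At $s=1$, concavity of the logarithm and eq. (7) give $\sum_{\rm off}\nu_a\ln\nu_a\le2\ln\frac{1-p}2$. The other two eigenvalues contribute exactly $\frac13H(1-3p)-\frac23\ln3$, where
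$$H(r^2)=(1+r)\ln(1+r)+(1-r)\ln(1-r)=\sum_{j\ge1}\frac{r^{2j}}{j(2j-1)} .$$
Hence
$$d\ge d_-(p)=\tfrac14\ln(1-p)+\tfrac18\big[2\ln2-H(1-3p)\big].$$
We have $d_-(0)=0$ and $d_-(\frac13)=d_C$. The series shows that $H''\ge\frac13$, so $d_-''\le-\frac14-\frac38=-\frac58$. Therefore $d_-(p)-3p\,d_C-\frac5{16}p(\frac13-p)$ is concave and vanishes at both ends of $[0,\frac13]$. It is thus nonnegative.

## Appendix B: The band for massive strange quarks

Let $y=x_1+x_2$ and $u=x_3+y/2$. Denote the 2SC potential by $f_2(u)=u(u-\ln u-1-\theta)$, and let $\varphi(z)=z\ln z$. Since $s\sigma=u^2+\frac34y^2-x_1x_2$, we have $f=f_2(u)+E$, with
$$E=\Big(e-\frac{\theta+C}2\Big)y+\tfrac34y^2-x_1x_2-\tfrac38B,\qquad B=\mathrm{Tr}\,\varphi(M)-4\varphi\Big(\frac u2\Big)-\varphi\Big(\frac{2u}3\Big).\tag{B1}$$
Note that $E$ depends on $\theta$ and $e$ only through $\theta-2e$.

**Monotonicity.** At fixed $x_1$ and $x_2$,
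$$\partial_uB=\ln\frac{(x_1+x_3)(x_2+x_3)}{u^2}+\frac23\Big[(\ln M)_{88}-\ln\frac{2u}3\Big]\le0 .$$
The first term is nonpositive because the two factors have arithmetic mean $u$. The second is nonpositive because $(\ln M)_{88}\le\ln M_{88}$ and $M_{88}=\frac{2u}3-\frac y6$. Thus $E$ is nondecreasing in $u$.

**Statement 1.** First take $\theta=\theta_0+2e$. Then $f(x;\theta,e)=f(x;\theta_0,0)-2eu$. By sect. V B, the 2SC state with $u=\sigma_0$ is a global minimum of $f(x;\theta_0,0)$. For $u\le\sigma_0$ it follows that $f\ge f_2(\sigma_0)$.

For $u>\sigma_0$, we lower $u$ at fixed $x_1,x_2$ until either $u=\sigma_0$ or $x_3=0$. This does not increase $E$. In the first case $E\ge0$, again by sect. V B. In the second case $s=2u$ and $\sigma\ge\frac32u$, with $u\ge\sigma_0$. Equation (18) at $(\theta_0,0)$ and $d\ge0$ then give
$$E\ge u\big[(2u-\ln u-2-\theta_0)+1-2\ln\tfrac32\big]>0 .$$
In all cases, $f$ is at least the potential of some 2SC state.

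For $\theta_0\le\theta<\theta_0+2e$, we apply this result with $e'=(\theta-\theta_0)/2$. The remaining term $(e-e')y$ is positive for $y>0$. For $\theta<\theta_0$ we use sect. V B in the same way.

**Statement 2.** For $x_1=x_2=y/2$, $B$ equals
$$\bar B(y)=\frac{3y}2\ln\frac y2+\varphi\Big(\frac{2u}3-\frac y6\Big)-\varphi\Big(\frac{2u}3\Big)\ge\frac{3y}2\ln\frac y2-\frac y6\Big(1+\ln\frac{2u}3\Big).\tag{B2}$$
We take $y=\frac98$ and set $u$ equal to the 2SC value $\sigma(\theta)$ from eq. (21). Then
$$\frac{2E}y\le2e-\theta+\tfrac18\ln\sigma+c_\infty,\qquad c_\infty=\tfrac14+\tfrac{33}8\ln2-\tfrac{21}8\ln3\approx0.225<\theta_0 .$$
Equation (21) implies $\ln\sigma\le\theta$. Hence $E<0$ for $\frac78\theta\ge\theta_0+2e$. For $e\gg1$ we have $\ln\sigma\ll\theta$, so that $W/W_0\to1$.

**Statement 3.** Suppose that $x=(y,0,x_3)$ is a global minimum, with $0<y\le x_3$. Then $E\le0$ and $y\le\frac23u$. Let $\bar M$ be the matrix for $(y/2,y/2,x_3)$. From sect. III, $\mathrm{Tr}\,M=\mathrm{Tr}\,\bar M$ and $\mathrm{Tr}\,M\ln\bar M=\mathrm{Tr}\,\bar M\ln\bar M$.

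We apply $\nu\ln(\nu/\bar\nu)\le\nu^2/\bar\nu-\nu$ to the eigenvalues of $M$ and $\bar M$, weighted by the squared overlaps of their eigenvectors. This gives
$$B-\bar B(y)\le\mathrm{Tr}\big[(M-\bar M)^2\bar M^{-1}\big]=\frac{y^2}{2u}+\frac y6+\frac{y^2}{2(4u-y)}\le\frac35\,y .$$

Now consider the state with the same $u$ and $x_1=x_2=y'/2$, where $y'=\frac32y$. Convexity of $\varphi$ gives $\bar B(y')/y'\ge\bar B(y)/y+\frac32\ln\frac32$. Since $\frac32\ln\frac32\approx0.608>\frac35$, eq. (B1) yields $E'/y'<E/y$. Thus $E'<\frac32E\le E$, which is a contradiction.

**Statement 4.** As $y\to0$ at finite $u$, three eigenvalues of $M$ equal $y/2+O(y^2)$, and the others change by $O(y)$. Therefore $E=\frac9{16}y\ln(1/y)+O(y)>0$. Global minima with $y>0$ cannot approach the 2SC state continuously.

## Appendix C: Screening by a small strange condensate

The 2SC condensate is a singlet under the unbroken color $SU(2)$, and the strange condensates $\Delta_s$ are doublets. They occur in two types of pairs. In the first, both quarks are ungapped, and we set $E_1=|\omega_n|$. In the second, the light quark carries the 2SC gap, and $E_2=\sqrt{\omega_n^2+\Delta_{ud}^2}$.

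Along the line of propagation, the light-quark propagator decays at the rate $E_j$ and has the weight $\frac12(1+|\omega_n|/E_j)$. For an $SU(2)$ field, eq. (11) is therefore replaced by
$$-\frac N2\,\pi T\sum_n\sum_{j=1,2}\mathrm{Re}\,\Big\langle\mathrm{Tr}\,\Delta_s^\dagger\,\frac{1+|\omega_n|/E_j}{\Lambda_j+\vec v\cdot\vec{\mathcal D}}\,\Delta_s\Big\rangle_{\vec v},\qquad\Lambda_j=|\omega_n|+E_j+i\delta .$$
At zero field and $\delta=0$, this reproduces the term $N\beta x_3y$ of eq. (9).

We expand to second order in the field and note that $1+\omega/E_j=\partial_\omega\Lambda_j$. At large $k$, the angular average of $v_\perp^2/(\Lambda_j+i\vec v\cdot\vec k)$ for one transverse direction tends to $\pi/4k$. This gives $\delta\Pi=\frac y2K_s$, with
$$K_s=\frac{\pi Ng^2}{8k}\sum_jI_j,\qquad I_j=-2\pi T\sum_{n\ge0}\mathrm{Re}\,\partial_\omega\Lambda_j^{-1}\Big|_{\omega_n}=\int_{-\infty}^\infty\!d\xi\;\frac{\mathrm{Re}\,\Lambda_j^{-1}(0^++i\xi)}{4T\cosh^2(\xi/2T)} .$$
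The last equality follows by closing the contour around the double poles at $\omega=\omega_n$.

Since $\mathrm{Re}\,\Lambda_j>0$ for $\mathrm{Re}\,\omega>0$, both integrals are nonnegative. For $j=1$ the numerator is a delta function of weight $\pi/2$ at $\xi=-\delta/2$. Hence $I_1=\pi/[8T\cosh^2(\delta/4T)]$, which gives eq. (28).
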